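\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\sot}{\mathbin{\widehat\otimes}}

\begin{document}
\title{Minimal varieties of associative algebras with arbitrary codimension growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, an associative algebra whose codimensions grow polynomially, of any degree, is PI-equivalent to the direct sum of a nilpotent algebra and finitely many algebras generating minimal varieties. This was known up to degree two. In fact, no restriction on the growth is needed: every proper variety is the join of a nilpotent variety and finitely many varieties whose proper subvarieties all have codimensions of smaller order. We classify these minimal varieties and construct their generators. Those of cubic growth consist of thirteen varieties and a family parametrized by the projective line.
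\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative algebra over a field $F$ of characteristic zero. The $T$-ideal $\Id(A)$ of its identities can rarely be described, and it is usually measured by the codimensions
\[
 c_n(A)=\dim_F P_n/(P_n\cap\Id(A)),
\]
where $P_n$ denotes the space of multilinear polynomials in $x_1,\dots,x_n$. Regev \cite{Regev} showed that they are exponentially bounded as soon as $\Id(A)\neq0$. By the work of Berele, Giambruno, Regev and Zaicev \cite{GZ99,BR,Berele,GZ14}, the codimensions of a nonnilpotent PI-algebra have order $n^td^n$ for some integer $d\geq1$ and some $t\in\frac12\mathbb Z$. The case $d=1$ is that of polynomial growth of degree $t$.

A variety is \emph{proper} if it satisfies a nonzero identity. We call a proper nonnilpotent variety $\V$ \emph{minimal} if
\[
 c_n(\mathcal U)/c_n(\V)\longrightarrow0\qquad\text{for every subvariety }\mathcal U\subsetneq\V .
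\]
For polynomial growth this is the customary notion: the degree drops in each proper subvariety. For $d\geq2$ it is less restrictive than minimality with respect to $d$ alone, for which the classification is due to Giambruno and Zaicev \cite{GZ03}. It is asked in \cite{CMV,CMQ} whether every variety of polynomial growth is generated by finitely many minimal varieties and a nilpotent algebra.

Among varieties generated by unitary algebras, those of degree at most three were listed by Giambruno, La Mattina and Petrogradsky \cite{GLP}, and those of degree four by de Oliveira and Vieira \cite{OV}. Giambruno, La Mattina and Zaicev \cite{GLZ} described the unitary minimal varieties of every degree, and found infinitely many from degree five on.

Without a unit, the known classifications stop at degree two. Giambruno and La Mattina \cite{GL} treated linear growth, and Alves Jorge and Vieira \cite{JV} found the five minimal varieties of quadratic growth. Recently Cota, Matos and Quintino \cite[Theorem 1.1]{CMQ} answered the above question affirmatively for quadratic growth.

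We answer it in every degree, and we determine the summands.

\begin{theorem}\label{thm:poly}
Let $k\geq0$. A variety of associative algebras over a field $F$ of characteristic zero has codimension growth of degree $k$ if and only if it is generated by an algebra
\[
 N\oplus B_1\oplus\cdots\oplus B_m,\qquad m\geq1,
\]
where $N$ is nilpotent, each $B_i$ is finite-dimensional and generates a minimal variety of degree $k_i$, and $\max_ik_i=k$.

The minimal varieties of degree $k$ are parametrized by a finite disjoint union of projective spaces over $F$, whose dimensions are given by formula \eqref{eq:mult}. They are finite in number exactly when $k\leq2$. For $k=3$ the union consists of thirteen points and one line.
\end{theorem}

The decomposition is a special case of our main result, in which the growth is arbitrary. We write $\Gr(B)$ for the Grassmann envelope of a superalgebra $B$. To each split semisimple superalgebra $S$ and each $k\geq0$ we attach a finite-dimensional completely reducible module $\Gamma_k(S)$. To each simple submodule $D$ of its dual we attach a variety $\M(S,k,D)$, generated by the Grassmann envelope of an explicit finite-dimensional superalgebra.

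\begin{theorem}\label{thm:main}
Over a field of characteristic zero, every proper variety of associative algebras is the join of a nilpotent variety and finitely many minimal varieties. For a proper nonnilpotent variety $\V$, the following are equivalent:
\begin{enumerate}
\item $\V$ is minimal;
\item $\V$ is not the join of two strictly smaller varieties;
\item $\V=\M(S,k,D)$ for some triple $(S,k,D)$ with $S\neq0$;
\item $c_n(\mathcal U)=O(c_n(\V)/n)$ for every subvariety $\mathcal U\subsetneq\V$.
\end{enumerate}
The triple in \textup{(3)} is unique.
\end{theorem}

The proof uses identities with coefficients in $S$. In \cite{GL,CMQ}, minimal subvarieties of $\var(F+J)$ are detected by products of at most two Peirce components of the radical $J$. The modules $\Gamma_k(S)$ generalize both these products and the classical proper polynomials on which \cite{GLZ} is based. Their complete reducibility, together with Kemer's representability theorem, shows that the varieties $\M(S,k,D)$ generate all proper varieties.

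The difficulty is to show that they are minimal. For this one must recover identities with coefficients from ordinary ones. We express the coefficients through new variables and some of their eigenvalues, and then replace the eigenvalues by multiplication operators acting on auxiliary variables.

Section 2 collects the results that we quote and introduces $\Gamma_k(S)$. Section 3 constructs the model algebras and computes their growth. Section 4 contains the passage between the two kinds of identities. Section 5 proves both theorems, and also finds the largest possible leading coefficient of the codimensions in each degree.

\section{PI-algebras and superalgebras}

From now on $\operatorname{char}F=0$, and algebras are associative but need not have a unit. We write $a_n\asymp b_n$ if $a_n/b_n$ lies between two positive constants for large $n$. The symmetric group is denoted by $\Sigma_n$. Recall that a variety is determined by its multilinear identities, and that $c_n(\mathcal U\vee\V)\leq c_n(\mathcal U)+c_n(\V)$.

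\subsection{Grassmann envelopes and codimensions}

Let $\Gr$ be the unitary Grassmann algebra on countably many generators and $\Gr_\ell$ the one on $\ell$ generators. For a superalgebra $B=B^{(0)}\oplus B^{(1)}$, put $\Gr(B)=B^{(0)}\otimes\Gr^{(0)}+B^{(1)}\otimes\Gr^{(1)}$. The parity of a homogeneous element $b$ is $|b|$, and $\sot$ is the graded tensor product.

A \emph{split semisimple superalgebra} is a direct sum $S=S_1\oplus\cdots\oplus S_q$, $q\geq0$, with summands of two kinds:
\begin{itemize}
\item $M_{i,j}$, the algebra $M_{i+j}(F)$ whose even part consists of the diagonal blocks of sizes $i\geq1$ and $j$, where $0\leq j\leq i$;
\item $Q_i=M_i(F)\oplus\kappa M_i(F)$, where $\kappa$ is odd and central and $\kappa^2=1$.
\end{itemize}
We fix one representative of each isomorphism class. Let $r(S)$ be the number of diagonal matrix units of $S$. Thus $S^{(0)}$ is a direct sum of matrix algebras whose sizes add up to $r(S)$.

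Let $\Omega$ be the finite group of automorphisms of $S$ generated by the permutations of equal summands, the map $\kappa\mapsto-\kappa$ in any summand $Q_i$, and the exchange of the two blocks in any summand $M_{i,i}$. We use two standard facts. The first is checked on matrix units, and the second follows from the Skolem--Noether theorem.
\begin{itemize}
\item[(S1)] The maps $x\mapsto(-1)^{|x||v|}uxv$, with $u,v\in S_a$ homogeneous, span $\operatorname{End}_F(S_a)$.
\item[(S2)] Over the algebraic closure of $F$, every graded automorphism of $S$ is an element of $\Omega$ followed by conjugation by an even unit.
\end{itemize}

\begin{theorem}[Kemer \cite{Kemer}; see also \cite{GZbook}]\label{thm:kemer}
Every proper variety is generated by $\Gr(B)$ for a superalgebra $B=S+J$, where $S$ is split semisimple and $J$ is a nilpotent graded ideal.
\end{theorem}

In its usual form the theorem provides a finite-dimensional superalgebra $(L\otimes S)+J$ over an algebraically closed extension $L$ of $F$. The $F$-subalgebra $S+J$ spans it over $L$, so the two envelopes have the same multilinear identities over $F$.

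\begin{theorem}[\cite{GZ99,BR,Berele,GZ14}]\label{thm:order}
For every nonnilpotent PI-algebra $A$ there are $t\in\frac12\mathbb Z$ and an integer $d\geq1$ with $c_n(A)\asymp n^td^n$. For $A=\Gr(S_a)$ one has $d=\dim S_a$.
\end{theorem}

We write $c_n(\Gr(S_a))\asymp n^{t_a}d_a^n$ and put $t(S)=t_1+\cdots+t_q$. In particular $t(F)=0$.

\subsection{Proper polynomials with semisimple coefficients}

Fix a split semisimple superalgebra $S$. A reader interested only in polynomial growth may take $S=F$ or $S=0$ and all gradings trivial, and ignore the signs below.

Let $\eps_a$ be the unit of $S_a$. Adjoining a new unit gives
\[
 S^\#=S_0\oplus S_1\oplus\cdots\oplus S_q,\qquad S_0=F\eps_0,\quad \eps_0=1-\eps_1-\cdots-\eps_q .
\]
An \emph{$S$-algebra} is a superalgebra $B$ with a graded homomorphism $S\to B$. Let $R$ be the free product of $S$ and $F\langle x_1,x_2,\dots\rangle$, graded so that all variables are even, and let $R_n$ be its part multilinear in $x_1,\dots,x_n$. Then $R_0=S$. For $n\geq1$ the space $R_n$ contains $P_n$ and is spanned by the monomials
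\begin{equation}\label{eq:monomial}
 s_0x_{\sigma(1)}s_1\cdots x_{\sigma(n)}s_n,\qquad \sigma\in\Sigma_n,\quad s_l\in S_{a_l}\text{ homogeneous},\quad 0\leq a_l\leq q .
\end{equation}
Everything below applies equally to multilinear polynomials in other finite sets of variables.

Substitutions obey the \emph{sign rule}: putting a homogeneous element $h$ in place of $x_i$ in a monomial $vx_iw$ gives $(-1)^{|h||w|}vhw$. Substitution is then associative, and changing the order of two substitutions in a polynomial changes only its overall sign. We call $g\in R_n$ an \emph{identity} of an $S$-algebra $B$ if it vanishes under all substitutions of homogeneous elements of $B$, of either parity. An element of $P_n$ is an identity of $B$ in this sense precisely when it is an ordinary identity of $\Gr(B)$.

An \emph{$S$-ideal} is a family of graded subspaces of the $R_n$ closed under renaming variables, and under multiplication by and substitution of elements of $S$ or multilinear polynomials in new variables. The identities of $B$ form an $S$-ideal $\Id_S(B)$. A \emph{specialization} of $g$ is the result of substituting an element of $S$ for one variable.

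The \emph{type} of the monomial \eqref{eq:monomial} records $a_0$, $a_n$ and, for each variable, the indices $a_l$ of its left and right neighbours. The space $R_n$ is the direct sum of its type components. These are extracted by substitutions $x_i\mapsto\eps_ax_i\eps_b$ and multiplications by the $\eps_a$, so every $S$-ideal contains the type components of its elements. A type is \emph{full} if each of $1,\dots,q$ occurs among $a_0,\dots,a_n$. A polynomial is \emph{full} if all its components have full types. Specializations of full polynomials are full.

\begin{definition}
A multilinear polynomial is \emph{proper} if it is full and all its specializations are zero. The space of proper polynomials in $R_k$ is denoted by $\Gamma_k=\Gamma_k(S)$.
\end{definition}

The space $\Gamma_k$ is the sum of its components of fixed type and parity. For $S=0$ and $k\geq1$ it equals $P_k$. If $B=S+J$ with $J$ a graded ideal, a proper polynomial is an identity of $B$ as soon as it vanishes on $J$. Hence
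\begin{equation}\label{eq:nilp}
 J^m=0\quad\Longrightarrow\quad\Gamma_k\subseteq\Id_S(B)\ \text{ for all }k\geq m.
\end{equation}

We shall often insert a factor in a polynomial $g$ of a single full type. Let $a\geq1$ and let $u=\eps_au\eps_a$ be multilinear in new variables. If some variable of $g$ has the index $a$ on exactly one side, take the one of least subscript, $x_j$, and define $g[u]$ by substituting $ux_j$ or $x_ju$ for it, according to that side. Otherwise all the indices $a_l$ equal $a$, and we put $g[u]=gu$. When several factors are inserted, the places are always those determined by $g$. The polynomial $g[u]$ lies in the $S$-ideal generated by $g$ and has the following properties.
\begin{itemize}
\item[(I1)] If a substitution in the variables of $u$ turns $u$ into $\beta\eps_a$, with $\beta\in F$, then it turns $g[u]$ into $\beta g$.
\item[(I2)] If all specializations of a variable $x_i$ annihilate $g$, they also annihilate $g[u]$.
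\end{itemize}
Indeed, (I1) is associativity of substitution. In (I2), either the insertion does not involve $x_i$, or $x_i$ has different indices $b,b'$ on its two sides, and then $\eps_bS\eps_{b'}=0$.

For $a\geq1$ and a homogeneous $\lambda\in S_a^*$, extended by zero to $S$, fact (S1) gives a homogeneous polynomial $\widehat\lambda(x)\in S_axS_a$ such that
\[
 \widehat\lambda(s)=\lambda(s)\eps_a\qquad\text{for all }s\in S.
\]

\begin{lemma}\label{lem:projection}
There is a parity-preserving linear projection $\pi$ of the space of full polynomials in $R_k$ onto $\Gamma_k$ such that $g-\pi(g)$ lies in the $S$-ideal generated by the specializations of $g$. In particular, $\pi$ preserves every $S$-ideal.
\end{lemma}

\begin{proof}
We define $\pi$ on each full type. If $x_i$ has the same index $a\geq1$ on both sides, choose dual homogeneous bases $(s_\nu)$ of $S_a$ and $(\lambda_\nu)$ of $S_a^*$, and set
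\[
 \pi_i(g)=g-\sum_\nu\bigl(g|_{x_i=s_\nu}\bigr)\bigl[\widehat\lambda_\nu(x_i)\bigr].
\]
For any other variable all specializations are already zero, and we let $\pi_i$ be the identity. The map $\pi_i$ preserves type and parity and fixes proper polynomials. By (I1), the specializations of $x_i$ annihilate $\pi_i(g)$. By (I2), this remains true after applying $\pi_j$ with $j\neq i$. So $\pi=\pi_k\cdots\pi_1$ projects onto the proper polynomials.

Let $K$ be the $S$-ideal generated by the specializations of $g$. If $h$ has the same type as $g$ and $h\equiv g\pmod K$, then the specializations of $h$ lie in $K$, so $\pi_i(h)\equiv h$. Thus $\pi(g)\equiv g\pmod K$.
\end{proof}

A \emph{submodule} of $\Gamma_k$ is a graded subspace stable under $\Sigma_k$, under the action of $\Omega$ on the coefficients, and under the operations
\begin{equation}\label{eq:operators}
 x_i\mapsto sx_i,\qquad x_i\mapsto x_is,\qquad g\mapsto(-1)^{|s||g|}sg,\qquad g\mapsto gs\qquad(s\in S^\#).
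\end{equation}
All these maps preserve $\Gamma_k$. The submodules of $\Gamma_k^*$ are the annihilators of the submodules of $\Gamma_k$.

\begin{lemma}\label{lem:semisimple}
The modules $\Gamma_k$ and $\Gamma_k^*$ are completely reducible.
\end{lemma}

\begin{proof}
The operations \eqref{eq:operators} define an action of a graded tensor product of $2k+2$ factors, each equal to $S^\#$ or to its superopposite. This product is a direct sum of matrix algebras over Clifford algebras of nondegenerate forms, so it is semisimple. Its image in $\operatorname{End}_F(\Gamma_k)$ is normalized by the finite group generated by $\Sigma_k$, $\Omega$ and the parity operator. Given a submodule, take a projection onto it that commutes with \eqref{eq:operators} and average it over this group. The kernel of the average is a complementary submodule.
\end{proof}

\section{Model algebras and their codimension growth}

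Let $\varphi\in\Gamma_k(S)^*$ be nonzero and homogeneous. Let $R(k)$ be the subalgebra of $R$ generated by $S$ and $x_1,\dots,x_k$. Define a linear form $\psi$ on $R(k)$ to be $\varphi\circ\pi$ on the full polynomials of $R_k$, and zero on the other types and on all other multidegrees. We put
\[
 B_\varphi=R(k)/N_\varphi,\qquad N_\varphi=\{u\in R(k)\mid\psi(vuw)=0\text{ for all }v,w\in R(k)\cup\{1\}\}.
\]
This is the syntactic algebra of $\psi$, a construction due to Reutenauer \cite{Reu}.

The ideal $N_\varphi$ is homogeneous for parity and for multidegree, and contains all monomials of degree greater than $k$. It contains no summand $S_a$, since otherwise it would contain all full polynomials. Therefore $B_\varphi$ is a finite-dimensional $S$-algebra and
\[
 B_\varphi=S+J,\qquad J^{k+1}=0,
\]
where $J$ is the ideal generated by the images $\bar x_1,\dots,\bar x_k$ of the variables.

\begin{lemma}\label{lem:model}
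Let $D$ be the submodule generated by $\varphi$ and $D^\perp\subseteq\Gamma_k$ its annihilator.
\begin{enumerate}
\item An $S$-ideal $K$ is contained in $\Id_S(B_\varphi)$ if and only if $\varphi(K\cap\Gamma_k)=0$.
\item $D^\perp\subseteq\Id_S(B_\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g\in\Gamma_k$ and $\varphi(g)\neq0$, then $g(\bar x_1,\dots,\bar x_k)\neq0$. This proves necessity. Conversely, suppose that $\varphi(K\cap\Gamma_k)=0$. By Lemma \ref{lem:projection}, $\psi(K\cap R_k)=0$. Let $g\in K$ be homogeneous, and consider
\begin{equation}\label{eq:consequence}
 v\,g(u_1,\dots,u_n)\,w,
\end{equation}
where the $u_i$ are monomials of $R(k)$ and $v,w$ are monomials or $1$. Either this element is multilinear in $x_1,\dots,x_k$ and lies in $K$, or it has another multidegree. In both cases $\psi$ annihilates it. Hence $g(u_1,\dots,u_n)\in N_\varphi$.

(2) The degree $k$ part of the $S$-ideal generated by $D^\perp$ is spanned by the multilinear elements \eqref{eq:consequence} with $g\in D^\perp$ and $n=k$. As $g$ is proper, such an element is zero unless every $u_i$ contains a variable. In that case each $u_i$ contains exactly one variable and $v,w\in S^\#$, so the element lies in $D^\perp$. Now apply (1).
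\end{proof}

For a variety $\V$, let $\Id_S(\V)$ be the intersection of the $\Id_S(B)$ over all $S$-algebras $B$ with $\Gr(B)\in\V$. This $S$-ideal is stable under $\Omega$ and contains the multilinear identities of $\V$. Hence
\[
 D_k^S(\V)=\{\varphi\in\Gamma_k^*\mid\varphi(\Id_S(\V)\cap\Gamma_k)=0\}
\]
is a submodule of $\Gamma_k^*$. Moreover, $\Gr(B)\in\V$ if and only if $\Id_S(\V)\subseteq\Id_S(B)$. So Lemma \ref{lem:model}(1) gives
\begin{equation}\label{eq:member}
 \Gr(B_\varphi)\in\V\quad\Longleftrightarrow\quad\varphi\in D_k^S(\V).
\end{equation}
In particular, $\var(\Gr(B_\varphi))$ depends only on the submodule generated by $\varphi$.

\begin{definition}
For a simple submodule $D$ of $\Gamma_k(S)^*$, we put $\M(S,k,D)=\var(\Gr(B_\varphi))$, where $\varphi$ is any nonzero homogeneous element of $D$.
\end{definition}

This variety is nilpotent exactly when $S=0$.

\begin{proposition}\label{prop:generation}
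Every proper variety $\V$ is the join of finitely many varieties $\M(S,k,D)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:kemer}, $\V=\var(\Gr(\widetilde S+J))$ with $\widetilde S$ split semisimple and $J^m=0$. For each sum $S$ of some of the simple summands of $\widetilde S$, including $S=0$, and each $k<m$, write $D_k^S(\V)$ as a sum of finitely many simple submodules $D$, using Lemma \ref{lem:semisimple}. Let $\mathcal W$ be the join of the resulting varieties $\M(S,k,D)$. By \eqref{eq:member}, $\mathcal W\subseteq\V$ and $D_k^S(\mathcal W)=D_k^S(\V)$. That is,
\begin{equation}\label{eq:same}
 \Id_S(\mathcal W)\cap\Gamma_k=\Id_S(\V)\cap\Gamma_k\qquad\text{for all these $S$ and all }k<m.
\end{equation}

Suppose that some $f\in P_n$ is an identity of $\mathcal W$ but not of $\V$. Choose $S$ minimal such that $f$ is not an identity of $B=S+J$, and regard $f$ as an element of $\Id_S(\mathcal W)$. Consider a component of $f$ whose type omits an index $a\geq1$. It is obtained by substitutions $x_i\mapsto\eps_bx_i\eps_{b'}$ with $b,b'\neq a$, followed by multiplications. These expressions take values in $\bigoplus_{1\leq c\leq q,\,c\neq a}S_c+J$, so the component is an identity of $B$ by the choice of $S$. Hence some full component of $f$ is not an identity of $B$.

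Now choose a full $g\in\Id_S(\mathcal W)\setminus\Id_S(B)$ of least degree $k$. Its specializations are identities of $B$. By Lemma \ref{lem:projection}, $\pi(g)$ lies in $\Id_S(\mathcal W)\cap\Gamma_k$ and is not an identity of $B$. Then $k<m$ by \eqref{eq:nilp}. Since $\Id_S(\V)\subseteq\Id_S(B)$, this contradicts \eqref{eq:same}.
\end{proof}

We next compute the growth of the models. For trivially graded $S$, the formula agrees with the one proved by Aljadeff, Janssens and Karasik \cite{AJK} for fundamental algebras. The upper bound uses the customary count of radical and semisimple substitutions.

\begin{theorem}\label{thm:growth}
If $S\neq0$, $d=\dim S$ and $\varphi\in\Gamma_k(S)^*$ is nonzero and homogeneous, then
\[
 c_n(\Gr(B_\varphi))\asymp n^{k+t(S)}d^n.
\]
\end{theorem}

\begin{proof}
Write $B=B_\varphi$. Under the multinomial distribution with probabilities $d_a/d$, all the $n_a$ are at least $n/(2d)$ outside an event of exponentially small probability. Therefore
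\begin{equation}\label{eq:multinomial}
 \sum_{n_1+\cdots+n_q=n}\binom{n}{n_1,\dots,n_q}\prod_{a=1}^q(n_a+1)^{t_a}d_a^{n_a}\asymp n^{t(S)}d^n,
\end{equation}
whether or not terms with some $n_a=0$ are included.

\emph{Upper bound.} A polynomial in $P_n$ is an identity of $B$ if it vanishes for each distribution of its variables among $S_1,\dots,S_q,J$ with $j\leq k$ variables in $J$. Fix a distribution with $n_a$ variables in $S_a$. By \eqref{eq:multinomial}, it suffices to show that the monomials of $P_n$ define, on this distribution, a space of multilinear maps of dimension $O(\prod_a(n_a+1)^{t_a}d_a^{n_a})$.

A monomial that does not vanish has the form $w_0y_1w_1\cdots y_jw_j$, where the $y_l$ are the variables assigned to $J$, and each $w_l$ is empty or is a word in the variables assigned to a single $S_a$. Fix the order of the $y_l$, the set of empty $w_l$, and the summand belonging to each nonempty one. The number of such choices is bounded in terms of $k$ and $q$. Suppose that $S_a$ receives the words $w^a_1,\dots,w^a_{p_a}$, where $p_a\leq k+1$. The map defined by the monomial is then a fixed linear function of the tensor product, over the $a$ with $p_a\geq1$, of the maps
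\begin{equation}\label{eq:tensor}
 w^a_1\otimes\cdots\otimes w^a_{p_a}\colon S_a^{\otimes n_a}\longrightarrow S_a^{\otimes p_a},
\end{equation}
all taken with the sign rule.

The linear map from $S_a^{\otimes p}$ to $\operatorname{Hom}(S_a^{\otimes(p-1)},S_a)$ that sends $s_1\otimes\cdots\otimes s_p$ to the function $s_1z_1s_2\cdots z_{p-1}s_p$ is onto, because its image contains all $\widehat\lambda_1(z_1)\cdots\widehat\lambda_{p-1}(z_{p-1})s$. Comparing dimensions, it is bijective. Thus the maps \eqref{eq:tensor} satisfy the same linear relations as the monomials $w^a_1z_1w^a_2\cdots z_{p_a-1}w^a_{p_a}$ modulo $\Id(\Gr(S_a))$. They span a space of dimension at most $c_{n_a+p_a-1}(\Gr(S_a))=O((n_a+1)^{t_a}d_a^{n_a})$, as required.

\emph{Lower bound.} Choose $g\in\Gamma_k$ of a single type and parity with $\varphi(g)\neq0$. For each $a$ and each $m\geq1$, there are a coordinate function $\lambda_{a,m}$ of a homogeneous basis of $S_a$ and a set $H_{a,m}$ of at least $c_m(\Gr(S_a))/d_a$ monomials of $P_m$ such that the forms $\lambda_{a,m}\circ h$, $h\in H_{a,m}$, are linearly independent on $S_a^{\otimes m}$.

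Split $\{x_1,\dots,x_n\}$ into a set $T$ of size $k$ and sets $X_a$ of sizes $n_a\geq1$, each taken in its natural order. For $h_a\in H_{a,n_a}$, form
\begin{equation}\label{eq:family}
 g(T)\bigl[\widehat\lambda_{1,n_1}(h_1(X_1))\bigr]\cdots\bigl[\widehat\lambda_{q,n_q}(h_q(X_q))\bigr].
\end{equation}
We claim that these polynomials are linearly independent modulo $\Id_S(B)$. Fix a splitting, and substitute $\bar x_1,\dots,\bar x_k$ for $T$ and homogeneous elements of $S_a$ for $X_a$. A polynomial \eqref{eq:family} with a different $T$ vanishes by (I2). One with the same $T$ but different sets $X_a$ vanishes because some $h_a$ receives an argument from a summand other than $S_a$. By (I1), the others take the values
\[
 \pm\prod_a\lambda_{a,n_a}(h_a)\cdot g(\bar x_1,\dots,\bar x_k),
\]
with a sign independent of the $h_a$. As $g(\bar x_1,\dots,\bar x_k)\neq0$, the claim follows. By \eqref{eq:multinomial}, the number of polynomials \eqref{eq:family} is at least a positive constant times $n^{k+t(S)}d^n$.

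Write $\eps_0=1-\sum_{a\geq1}\eps_a$. Each polynomial \eqref{eq:family} becomes a combination of words containing at most $k+1+2q$ letters from a homogeneous basis of $S$. The words with a given sequence of $j$ such letters lie in the image of one substitution map $P_{n+j}\to R_n$, and this map sends identities to identities. Hence the number of polynomials \eqref{eq:family} is at most $\sum_{j\leq k+1+2q}d^jc_{n+j}(\Gr(B))$. By Theorem \ref{thm:order}, this is $O(c_n(\Gr(B)))$.
\end{proof}

\section{Elimination of the coefficients and transfer of identities}

Throughout this section we fix the following data:
\begin{itemize}
\item split semisimple superalgebras $S$ and $S'$ with $\dim S'\geq\dim S\geq1$;
\item a finite-dimensional superalgebra $B=S+J$, where $J$ is a nilpotent graded ideal;
\item a finite-dimensional $S'$-algebra $B'$ with $\Gr(B')\in\var(\Gr(B))$;
\item a full multilinear polynomial $g$ of degree $k$, with coefficients in $S'$, that is not an identity of $B'$.
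\end{itemize}
We shall prove that $S'=S$ and that, up to the action of $\Omega$, the polynomial $g$ is not an identity of $B$ either.

By a \emph{graded identity} we mean one in the usual sense: a polynomial with coefficients in $F$, whose variables have prescribed parities, evaluated without signs.

Put $C'=B'\sot\Gr_k$. If $\theta\in\Gr$ has the same parity as $b$, then $v(b\theta)w=(-1)^{|b||w|}vbw\,\theta$, which is the sign rule. So $g$ takes a nonzero value on even elements of $C'$. For the same reason, every element of $\Id_S(B)$ vanishes on the even elements of $B\sot\Gr$.

\begin{lemma}\label{lem:graded}
For $\ell=\dim B\cdot\dim C'$, the superalgebra $C'$ satisfies all graded identities of $C=B\sot\Gr_\ell$.
\end{lemma}

\begin{proof}
For a multilinear graded polynomial $f$, let $f^*\in P_n$ be obtained by multiplying each monomial by the sign of the permutation of its odd variables. Multiplying arguments by unused generators of $\Gr$ changes their parities. This shows that $f$ is a graded identity of $B\sot\Gr$ if and only if $f^*$ vanishes on the even part of $B\sot\Gr$, that is, if and only if $f^*\in\Id(\Gr(B))$. The same holds for $B'$. Hence $C'$ satisfies all graded identities of $B\sot\Gr$.

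Let $p=\dim C'$. A graded polynomial in $p$ variables that is not an identity of $B\sot\Gr$ is nonzero on generic homogeneous elements $\sum_\nu b_\nu\xi_{i\nu}$. Here $(b_\nu)$ is a homogeneous basis of $B$, and the $\xi_{i\nu}$ are $\ell$ commuting or anticommuting indeterminates. The commuting ones can be specialized in the infinite field $F$ so that the value remains nonzero. Thus $C$ and $B\sot\Gr$ have the same graded identities in $p$ variables. Finally, any evaluation in $C'$ is obtained by substituting linear combinations of $p$ variables and sending these variables to a homogeneous basis.
\end{proof}

We have $C=S+I$ with $I$ a nilpotent graded ideal. Extension of scalars preserves all the identities involved, so for the rest of the section we assume $F$ algebraically closed. Put $m=\dim C$, so that $I^m=0$. The next proof adapts Kemer's construction of alternating polynomials.

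\begin{lemma}\label{lem:rank}
We have $\dim S'=\dim S$ and $r(S')=r(S)$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_p$ be graded polynomials of a common parity whose values are linearly dependent under every evaluation in $S$. We claim that the same is true in $S'$.

Suppose that they take independent values $v_1,\dots,v_p\in S'$. Choose matrix-entry functions $\lambda_1,\dots,\lambda_p$ on $S'$ with $\det(\lambda_i(v_j))\neq0$. If $\lambda_i$ belongs to the summand $S'_a$, then for $y\in S'$ of the given parity, $\lambda_i(y)\eps'_a$ is given by an expression $\sum uyv$ with homogeneous $u,v\in S'_a$. Since $g$ is full, $C'$ contains a nonzero product of homogeneous elements in which every $\eps'_a$, $a\geq1$, is a factor. Place the expressions for $\lambda_1(y_1),\dots,\lambda_p(y_p)$ next to the corresponding factors and alternate in $y_1,\dots,y_p$. Do this for $m$ disjoint sets of variables. When each set is evaluated at $v_1,\dots,v_p$, the result is the original product times $\det(\lambda_i(v_j))^m$.

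Expanding the sums, we find a single word whose alternation has a nonzero value. Replace its constants by new graded variables, and substitute $w_1,\dots,w_p$ for each of the $m$ alternating sets. The resulting polynomial is not a graded identity of $C'$. In $C$, however, the values of the $w_j$ are dependent modulo $I$. So each alternating set contributes a factor from $I$, and the polynomial vanishes. This contradicts Lemma \ref{lem:graded} and proves the claim.

Taking distinct variables for the $w_j$ gives $\dim S'^{(\delta)}\leq\dim S^{(\delta)}$ for $\delta=0,1$. Both are equalities because $\dim S'\geq\dim S$. For even $z\in S$, the largest dimension of the span of $z,z^2,\dots$ is $r(S)$. Taking $w_j=z^j$ gives $r(S')\leq r(S)$. The largest dimension of $[z,S^{(0)}]$ is $\dim S^{(0)}-r(S)$. Taking $w_j=[z,y_j]$, with even variables, gives $r(S')\geq r(S)$.
\end{proof}

The following observation allows us to use eigenvalues inside polynomial identities.

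\begin{lemma}\label{lem:operators}
Let $L_1,\dots,L_p$ be linear operators on a space $V$ of dimension at most $m$. Let $H=\sum_\nu\zeta_1^{\nu_1}\cdots\zeta_p^{\nu_p}H_\nu$ be a polynomial in commuting indeterminates whose coefficients are $p$-linear maps on $V$. Suppose that $H$ vanishes to order at least $pm$ at every point $(\alpha_1,\dots,\alpha_p)$ such that $\alpha_i$ is an eigenvalue of $L_i$ for all $i$. Then
\[
 \sum_\nu H_\nu(L_1^{\nu_1}y_1,\dots,L_p^{\nu_p}y_p)=0\qquad\text{for all }y_1,\dots,y_p\in V.
\]
\end{lemma}

\begin{proof}
By multilinearity we may assume $(L_i-\alpha_i)^my_i=0$ for eigenvalues $\alpha_i$. In the expansion of $H$ in powers of the $\zeta_i-\alpha_i$, every term is divisible by some $(\zeta_i-\alpha_i)^m$.
\end{proof}

We come to the central step of the paper.

\begin{proposition}\label{prop:embedding}
There is a graded embedding $\iota\colon S'\to C$ such that $g$, with its coefficients interpreted through $\iota$, takes a nonzero value on even elements of $C$.
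\end{proposition}

\begin{proof}
Assume that $g$ vanishes on $C^{(0)}$ for every graded embedding; this includes the possibility that no embedding exists. We construct a graded identity of $C$ that fails in $C'$. Put $r=r(S)=r(S')$ and $M=(r+1)m$.

\emph{Preparation.} Let $e_{ij}$ be the matrix units of the summands of $S'$, indexed so that the $e_i=e_{ii}$, $1\leq i\leq r$, are the diagonal ones. Let $o(j)$ be the first index of the summand containing $e_j$. For $j\neq o(j)$ put $u_j=e_{o(j)j}$ and $v_j=e_{jo(j)}$. For the first index $j$ of a summand of kind $Q$, put $u_j=v_j=\kappa e_j$. Let $\mathcal I$ be the set of indices for which $u_j$ has been defined. The superalgebra $S'$ is presented by the orthogonal even idempotents $e_i$ and the homogeneous elements $u_j,v_j$, subject to
\begin{equation}\label{eq:presentation}
 u_j=e_{o(j)}u_je_j,\quad v_j=e_jv_je_{o(j)},\quad u_jv_j=e_{o(j)},\quad v_ju_j=e_j,\quad u_j=v_j\ \text{ if }j=o(j).
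\end{equation}

Our assumption passes to the type components of $g$, and to its eigencomponents under the commuting automorphisms $\kappa\mapsto-\kappa$. One of these components is nonzero on even elements of $C'$, and we replace $g$ by it. We can then write $g$ in the generators so that, for each $j\in\mathcal I$ with $j=o(j)$, the number of occurrences of $u_j$ has the same parity $\delta_j\in\{0,1\}$ in all monomials. Put $\delta_j=0$ for the other $j\in\mathcal I$.

For an even variable $y$, let $\rho_i(y)=\sum_le_{li}ye_{il}$, where $l$ runs over the indices of the summand containing $e_i$. This expression is even, and $\rho_i(e_i)$ is the unit of that summand. Insert in $g$ the factors $\rho_i(y_i)$ for $1\leq i\leq r$ and $\rho_{o(j)}(y'_j)$ for $j\in\mathcal I$, and call the result $g_1$. It still vanishes on $C^{(0)}$ for every graded embedding, it has the same parities $\delta_j$, and it becomes $g$ at $y_i=e_i$, $y'_j=e_{o(j)}$.

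\emph{Step 1: elimination of the $u_j$ and $v_j$.} For $j\in\mathcal I$, take new variables $\xi_j,\eta_j$ of the parity of $u_j$, with $\eta_j=\xi_j$ if $j=o(j)$, and a commuting indeterminate $\zeta_j$. Set
\[
 U_j=e_{o(j)}\xi_je_j,\qquad V_j=e_j\eta_je_{o(j)},\qquad W_j=U_jV_j,
\]
\[
 W_j^{[\beta]}=\zeta_j^{\beta}\sum_{l=0}^{M-1}\binom{\beta}{l}\bigl(\zeta_j^{-1}W_j-e_{o(j)}\bigr)^l,\qquad\beta\in\{-1,-\tfrac12\},
\]
where the zeroth power means $e_{o(j)}$. In $g_1$, replace $u_j,v_j$ by $U_j,V_jW_j^{[-1]}$ if $j\neq o(j)$, and replace $u_j$ by $U_jW_j^{[-1/2]}$ if $j=o(j)$. Multiply by $\prod_j\zeta_j^{N+\delta_j/2}$. For a large integer $N$ the result $H$ is a polynomial in the $\zeta_j$, divisible by every $\zeta_j^M$. In each term of $H$, delete the factors $\zeta_j^{\nu_j}$ and substitute $W_j^{\nu_j}y'_j$ for $y'_j$, leaving $y'_j$ unchanged if $\nu_j=0$. We obtain a polynomial $h$ in graded variables and the $e_i$, linear in each $y_i$. If $\mathcal I$ is empty, then $h=g_1$.

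We claim that $h$ vanishes on $C$ whenever $e_1,\dots,e_r$ are replaced by nonzero orthogonal even idempotents $f_1,\dots,f_r$. Since $r=r(S)$, each $f_iC^{(0)}f_i$ is a local algebra with residue field $F$. Fix values of all variables except the $y'_j$. Then $W_j$ is the sum of $\sigma_jf_{o(j)}$, for some $\sigma_j\in F$, and a nilpotent element of $f_{o(j)}C^{(0)}f_{o(j)}$. So left multiplication by $W_j$ on $C^{(0)}$ has its eigenvalues in $\{0,\sigma_j\}$. We check the hypothesis of Lemma \ref{lem:operators} for these operators.

At a point with a zero coordinate, $H$ vanishes to order at least $M$. It remains to treat the point $(\sigma_j)$ when all $\sigma_j\neq0$. Let $\Lambda$ be the quotient of $F[\zeta_j\mid j\in\mathcal I]$ by the $rm$-th power of the maximal ideal of this point. In $\Lambda$ each $\zeta_j$ is invertible and has a square root, which we fix. In $\Lambda\otimes C$ we have $(\zeta_j^{-1}W_j-f_{o(j)})^M=0$. Hence $W_j^{[-1]}$ is the inverse of $W_j$ in $f_{o(j)}C^{(0)}f_{o(j)}$.

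Likewise, $W_j^{[-1/2]}$ is a square root of that inverse in the commutative local algebra $\Lambda\otimes F[W_j]$, with unit $f_{o(j)}$. Such a root is determined by its residue, and both roots exist already in $F[W_j]$. So $W_j^{[-1/2]}\in F[W_j]$. Thus the elements substituted for $u_j,v_j$ lie in $C$ and do not depend on the $\zeta_j$.

These elements satisfy \eqref{eq:presentation}. For $j=o(j)$ this holds because $U_j$ commutes with $W_j=U_j^2$. For $j\neq o(j)$ we have $U_jV_jW_j^{-1}=f_{o(j)}$, so $V_jW_j^{-1}U_j$ is a nonzero idempotent of the local algebra $f_jC^{(0)}f_j$ and equals $f_j$. They therefore define a graded homomorphism $S'\to C$, which is injective since all $f_i\neq0$. By our assumption, $H$ is zero over $\Lambda$. Lemma \ref{lem:operators} now proves the claim.

\emph{Step 2: elimination of the $e_i$.} Take a new even variable $z$ and new commuting indeterminates $\zeta_1,\dots,\zeta_r$. Put $\zeta_0=0$ and $\Delta=\prod_{0\leq i<j\leq r}(\zeta_j-\zeta_i)$. By the Chinese remainder theorem, there are polynomials $E_1(z),\dots,E_r(z)$ over $F[\zeta_1,\dots,\zeta_r,\Delta^{-1}]$ such that
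\[
 E_i(z)\equiv1\pmod{(z-\zeta_i)^M},\qquad E_i(z)\equiv0\pmod{(z-\zeta_j)^M}\quad(0\leq j\leq r,\ j\neq i).
\]
Replace each $e_i$ in $h$ by $E_i(z)$. Multiply by a power of $\Delta$ so large that the result $H'$ is a polynomial in the $\zeta_i$ divisible by $\Delta^M$. In each term, delete the factors $\zeta_i^{\nu_i}$ and substitute $z^{\nu_i}y_i$ for $y_i$. We obtain a graded polynomial $f$ with coefficients in $F$.

To see that $f$ is a graded identity of $C$, fix values of all variables except the $y_i$. Let $\alpha_1,\dots,\alpha_r$ be eigenvalues of left multiplication by $z$ on $C^{(0)}$. If $\Delta(\alpha)=0$, then $H'$ vanishes to order at least $M$ at $\alpha$. Otherwise the $\alpha_i$ are distinct and nonzero. The minimal polynomial of $z$ has at most $r$ distinct nonzero roots, because $C^{(0)}/I^{(0)}\cong S^{(0)}$. So the $\alpha_i$ are all of them.

Let $f_1,\dots,f_r\in C^{(0)}$ be the corresponding spectral idempotents of $z$, and put $f_0=1-\sum_{i\geq1}f_i$, with a unit adjoined. Modulo the $rm$-th power of the maximal ideal of $\alpha$, we have $(z-\zeta_j)^Mf_j=0$ for $0\leq j\leq r$, and hence $E_i(z)=f_i$. By Step 1, $H'$ vanishes to order at least $rm$ at $\alpha$. Lemma \ref{lem:operators} shows that $f$ vanishes on $C$.

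\emph{Conclusion.} Evaluate $f$ in $C'$ at
\[
 z=\sum_{i=1}^r i\,e_i,\qquad y_i=e_i,\qquad\xi_j=u_j,\qquad\eta_j=v_j,\qquad y'_j=e_{o(j)}.
\]
Since $zy_i=iy_i$, the substitution in Step 2 amounts to setting $\zeta_i=i$, and then $\Delta\neq0$ and $E_i(z)=e_i$. Since $W_j=e_{o(j)}$ and $W_jy'_j=y'_j$, the substitution in Step 1 amounts to setting its indeterminates equal to $1$, and then $W_j^{[\beta]}=e_{o(j)}$. So $f$ becomes a nonzero scalar multiple of $g$, and is not a graded identity of $C'$. This contradicts Lemma \ref{lem:graded}.
\end{proof}

\begin{theorem}\label{thm:transfer}
With the data fixed at the beginning of this section, $S'=S$ and $\omega(g)\notin\Id_S(B)$ for some $\omega\in\Omega$.
\end{theorem}

\begin{proof}
Let $\iota$ be as in Proposition \ref{prop:embedding}. Its composite with $C\to C/I=S$ is injective, since $S'$ has no nonzero nilpotent ideal. By Lemma \ref{lem:rank} it is an isomorphism, so $S'=S$. By (S2), after conjugating $\iota$ by an even unit, we may assume that $\iota\equiv\omega\pmod I$ for some $\omega\in\Omega$.

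Extend both maps unitally to $S^\#$. Choose an even separability element $\sum_la_l\otimes b_l$ of $S^\#$; thus $\sum a_lb_l=1$ and $\sum sa_l\otimes b_l=\sum a_l\otimes b_ls$ for all $s$. Then $\gamma=\sum\iota(a_l)\omega(b_l)$ lies in $1+I^{(0)}$ and satisfies $\iota(s)=\gamma\,\omega(s)\gamma^{-1}$. Hence $\omega(g)$ takes a nonzero value on even elements of $C$, and so it is not an identity of $B$.
\end{proof}

\section{Classification of the minimal varieties}

The field $F$ is again an arbitrary field of characteristic zero. We first restrict the possible inclusions between the model varieties.

\begin{proposition}\label{prop:inclusion}
Suppose that $S\neq0$ and $\M(S',k',D')\subseteq\M(S,k,D)$. Then either $\dim S'<\dim S$, or $S'=S$ and $k'<k$, or $(S',k',D')=(S,k,D)$.
\end{proposition}

\begin{proof}
Assume $\dim S'\geq\dim S$, and let $\varphi,\varphi'$ be homogeneous generators of $D,D'$. Let $g\in\Gamma_{k'}(S')$ be any polynomial with $\varphi'(g)\neq0$. It is not an identity of $B_{\varphi'}$. By Theorem \ref{thm:transfer}, $S'=S$ and some $\omega(g)$ is not an identity of $B_\varphi$. Hence $k'\leq k$ by \eqref{eq:nilp}.

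If $k'=k$, then $\omega(g)\notin D^\perp$ by Lemma \ref{lem:model}(2), so $g\notin D^\perp$. As $g$ was arbitrary, $\varphi'$ annihilates $D^\perp$. Thus $\varphi'\in D$, and $D'=D$ by simplicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Subadditivity of codimensions gives (1)$\Rightarrow$(2). Proposition \ref{prop:generation} gives (2)$\Rightarrow$(3), and (4)$\Rightarrow$(1) is immediate.

To prove (3)$\Rightarrow$(4), let $\mathcal U\subsetneq\V=\M(S,k,D)$. By Proposition \ref{prop:generation}, $\mathcal U$ is a finite join of varieties $\M(S',k',D')$, none equal to $\V$. By Proposition \ref{prop:inclusion}, each has $\dim S'<\dim S$, or has $S'=S$ and $k'<k$. By Theorem \ref{thm:growth}, its codimensions are $O(c_n(\V)/n)$ in either case. Hence so are those of $\mathcal U$.

Uniqueness of the triple follows by applying Proposition \ref{prop:inclusion} in both directions. Finally, in Proposition \ref{prop:generation} the terms with $S\neq0$ are now known to be minimal, and the join of those with $S=0$ is nilpotent.
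\end{proof}

We now specialize to polynomial growth. By Theorem \ref{thm:growth}, the minimal varieties of degree $k$ are the $\M(F,k,D)$. So take $S=Fe$, where $e=\eps_1$. Then $\Omega$ is trivial and $B_\varphi$ is purely even, so that $\M(F,k,D)=\var(B_\varphi)$.

A monomial \eqref{eq:monomial} is now given, up to a scalar, by a permutation and a binary word $a_0\cdots a_k$, and it is full unless the word consists of zeros. Define the \emph{shape} of a nonzero binary word to be
\[
 \tau=(n_{11},n_{10},n_{01},n_{00};a_0,a_k),
\]
where $n_{ab}$ counts the consecutive pairs equal to $ab$. Shapes correspond to the $\Sigma_k$-orbits of full types. Let $w(\tau)$ be the number of words of shape $\tau$, and let $\tau-j$ be obtained from $\tau$ by lowering $n_{11}$ by $j$. For partitions $\lambda\vdash n_{11}$, $\mu\vdash n_{10}$, $\nu\vdash n_{01}$, $\rho\vdash n_{00}$, put
\begin{equation}\label{eq:mult}
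 m(\tau;\lambda,\mu,\nu,\rho)=d_\mu d_\nu d_\rho\sum_{j=0}^{n_{11}}(-1)^j\,w(\tau-j)\,d_{\lambda/(1^j)}.
\end{equation}
Here $d_\theta$ is the number of standard tableaux on the diagram or skew diagram $\theta$, and $d_{\lambda/(1^j)}=0$ if $\lambda$ has fewer than $j$ rows.

\begin{proposition}\label{prop:parameters}
The minimal varieties of degree $k$ are in bijection with the points of the disjoint union of the spaces $\mathbb P^{m-1}(F)$, $m=m(\tau;\lambda,\mu,\nu,\rho)$. Here $\tau$ runs over the shapes of nonzero binary words of length $k+1$, and $\lambda,\mu,\nu,\rho$ over the partitions for which $m>0$.
\end{proposition}

\begin{proof}
Fix a type of shape $\tau$, and let $R_\tau\supseteq\Gamma_\tau$ be the spaces of all polynomials and of proper polynomials of that type. The stabilizer of the type is $H_\tau=\prod_{a,b}\Sigma_{n_{ab}}$. The operations \eqref{eq:operators} generate just the algebra spanned by the projections onto the types. So a simple submodule of $\Gamma_k^*$ amounts to a shape $\tau$ and a simple $H_\tau$-submodule of $\Gamma_\tau^*$. The simple $H_\tau$-modules are absolutely simple and self-dual. By Theorem \ref{thm:main}, it remains to show that \eqref{eq:mult} is the multiplicity of $\chi_\lambda\otimes\chi_\mu\otimes\chi_\nu\otimes\chi_\rho$ in $\Gamma_\tau$.

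Let $\Phi_j\subseteq R_\tau$ consist of the polynomials that vanish whenever $j+1$ variables are set equal to $e$, with $\Phi_{-1}=0$. Let $T$ run over the sets of $j$ variables having the index $1$ on both sides. The map $g\mapsto(g|_{T=e})_T$ embeds $\Phi_j/\Phi_{j-1}$ equivariantly in $\bigoplus_T\Gamma_{\tau-j}$. It is onto: if $T=\{x_{i_1},\dots,x_{i_j}\}$ and $h$ is proper in the other variables, then by (I1) and (I2) the polynomial $h[ex_{i_1}e\cdots ex_{i_j}e]$ lies in $\Phi_j$, has $T$-coordinate $h$, and has all other coordinates zero. Therefore
\begin{equation}\label{eq:induced}
 R_\tau\cong\bigoplus_{j=0}^{n_{11}}\operatorname{Ind}_{H_{\tau-j}\times\Sigma_j}^{H_\tau}(\Gamma_{\tau-j}\otimes\mathbf 1).
\end{equation}
The generating series of the complete symmetric functions is inverse to the alternating series of the elementary ones. Inverting \eqref{eq:induced} in this way gives, at the level of characters,
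\[
 \Gamma_\tau=\sum_{j=0}^{n_{11}}(-1)^j\operatorname{Ind}_{H_{\tau-j}\times\Sigma_j}^{H_\tau}(R_{\tau-j}\otimes\operatorname{sgn}).
\]
Since $R_{\tau-j}$ is a free $FH_{\tau-j}$-module of rank $w(\tau-j)$, formula \eqref{eq:mult} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $\V$ have growth of degree $k$. By Proposition \ref{prop:generation} and Theorem \ref{thm:growth}, it is the join of a nilpotent variety and finitely many varieties $\M(F,k_i,D_i)=\var(B_{\varphi_i})$. These are minimal of degree $k_i$ by Theorem \ref{thm:main}. The codimensions of a finite join lie between the maximum and the sum of those of its terms. This gives $\max_ik_i=k$, and also the converse assertion.

The parametrization is Proposition \ref{prop:parameters}. For $k\leq2$, the nonzero spaces $\Gamma_\tau$ are one-dimensional and belong to the words
\[
 1;\qquad 10,\ 01;\qquad 111,\ 100,\ 001,\ 010,\ 101.
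\]
So there are one, two and five minimal varieties, in agreement with \cite{GL,JV}. For $k\geq3$, the shape $\tau=(0,1,1,k-2;0,0)$ has $w(\tau)=k-1$. Its trivial character contributes a space $\mathbb P^{k-2}(F)$, which is infinite.

For $k=3$, let $x,y,z,u$ denote variables with side indices $11$, $10$, $01$, $00$, respectively, and suppress the idempotents. The words $1100$, $0110$ and $0011$ give $\Gamma_\tau=0$. The other shapes are the following.
\[
\begin{array}{llc}
\text{words}&\text{basis of }\Gamma_\tau&\text{minimal varieties}\\ \hline
1111&[[x_1,x_2],x_3],\ [[x_1,x_3],x_2]&1\\
1110&[x_1,x_2]y&1\\
0111&z[x_1,x_2]&1\\
1101,\ 1011&[x,yz]&1\\
1001&yuz&1\\
1000&y(u_1u_2\pm u_2u_1)&2\\
0001&(u_1u_2\pm u_2u_1)z&2\\
1010&y_1zy_2\pm y_2zy_1&2\\
0101&z_1yz_2\pm z_2yz_1&2\\
0100,\ 0010&zyu,\ uzy&\mathbb P^1(F)
\end{array}
\]
The first nine rows give thirteen varieties, and the last gives the line.
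\end{proof}

The same modules determine the leading coefficient of the codimensions. For unitary algebras of degree $k$, Drensky and Regev \cite{DR} bounded this coefficient by $\sum_{j=0}^k(-1)^j/j!$. We obtain the sharp bound without a unit.

\begin{corollary}\label{cor:leading}
If $\V$ has codimension growth of degree $k\geq1$, then $c_n(\V)=\alpha n^k+O(n^{k-1})$, where
\[
 \alpha=\frac{\dim D_k^F(\V)}{k!}\leq\sum_{j=0}^k\frac{(-1)^j}{j!}\bigl(2^{k-j+1}-1\bigr).
\]
The bound is attained for every $k$.
\end{corollary}

\begin{proof}
Let $K=\Id_S(\V)$ for $S=Fe$, and put $\gamma_j=\dim D_j^F(\V)=\dim\Gamma_j/(K\cap\Gamma_j)$. Let $n$ be large and $f\in P_n$. For a set $T$ of at most $k$ variables, let $f_T$ be the full polynomial obtained by setting all the other variables equal to $e$. Suppose that $\pi(f_T)\in K$ for all such $T$. By Lemma \ref{lem:projection} and induction on $|T|$, all the $f_T$ lie in $K$. The summands $B_{\varphi_i}=Fe+J$ in the proof of Theorem \ref{thm:poly} have $J^{k+1}=0$, so $f$ vanishes on them. It also vanishes on the nilpotent summand. Hence
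\[
 c_n(\V)\leq\sum_{j=0}^k\binom nj\gamma_j .
\]

For the other direction, choose $g_1,\dots,g_{\gamma_k}\in\Gamma_k$, each of a single type, independent modulo $K$. For $|T|=k$, let $w_T$ be the product of the remaining $n-k$ variables. By (I1) and (I2), the polynomials $g_i(T)[ew_Te]$ are independent modulo $K$. They are combinations of words containing between $1$ and $k+3$ letters $e$. So they lie in the image of $P_{n+k+3}$ under the map that sets the last $k+3$ variables equal to $e$. Therefore $c_{n+k+3}(\V)\geq\binom nk\gamma_k$, and the asymptotic formula follows.

The full polynomials in $R_k$ form a space of dimension $k!\,(2^{k+1}-1)$. By \eqref{eq:induced}, this number equals $\sum_j\binom kj\dim\Gamma_{k-j}$. Binomial inversion shows that the stated bound is $\dim\Gamma_k/k!$. By \eqref{eq:member} and Theorem \ref{thm:growth}, it is attained by the direct sum of the $B_\varphi$ over a basis of $\Gamma_k^*$.
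\end{proof}

We close with two limitations of the decomposition.

\begin{remark}
Even an irredundant decomposition need not be unique. By \eqref{eq:member}, a variety containing two members of the cubic family $\mathbb P^1(F)$ contains all of them. So any two distinct members have the same join.
\end{remark}

\begin{remark}
The hypothesis on the characteristic cannot be removed. Over an infinite field of characteristic $p$, every nonnilpotent variety $\mathcal U$ of commutative algebras has $c_n(\mathcal U)=1$ for all $n$. Modulo commutativity, the $T$-ideal of $x^p$ is generated as an ideal by the $p$-th powers of the variables. Imposing $x^p\equiv0$ therefore does not change the codimensions, and a minimal $\mathcal U$ must satisfy this identity. Consequently, every finite join of minimal and nilpotent subvarieties of $\var(F)$ is nil, and so differs from $\var(F)$.
\end{remark}

\end{document}
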